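\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Rule}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\one}{\mathbf 1}

\title{Maximum resolution of quaternary code designs and its application to $(1/64)$th-fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quaternary code (QC) designs often have higher resolution than regular designs, but their maximum resolution has been little understood beyond $(1/16)$th-fractions. For a general $(1/4)^p$th-fraction, we find all sizes at which a QC design attains the Bierbrauer--Friedman bound on the shortest wordlength. We also prove that optimal QC designs are periodic beyond an explicit threshold. For $(1/64)$th-fractions we determine the largest shortest wordlength for every run size, and we decide exactly when all shortest words can be made partial. This gives the maximum generalized resolution for every run size, either exactly or up to an exponentially small term. It also gives the largest minimum Lee distance of a $Z_4$-linear code of type $4^3$ for every length.
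\end{abstract}

\section{Introduction}

Two-level fractional factorial designs are commonly compared by resolution and aberration, and both criteria extend to nonregular designs [Deng and Tang (1999)]. Xu and Wong (2007) showed that Gray images of quaternary linear codes form a convenient class of nonregular designs. Phoa and Xu (2009) found the optimal quarter-fractions in this class. Zhang et al.\ (2011) and Phoa, Mukerjee and Xu (2012) treated $(1/8)$th- and $(1/16)$th-fractions. Mukerjee and Tang (2013) studied the opposite case of nearly saturated designs.

Phoa (2012) described the words of a $(1/64)$th-fraction under a nondegeneracy condition. He deduced that adding all 63 nonzero quaternary rows to the generator lengthens the shortest words by 64 and multiplies their aliasing index, when it is below one, by $2^{-16}$. This produces a periodic family from a given design. It does not say whether any member of the family is optimal, or what the optimum is.

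The closest work on that question is in coding theory. Tang and Suprijanto (2023) constructed several families of $Z_4$-linear codes that meet the Plotkin bound of Wyner and Graham (1968). They listed the optimal minimum Lee distances for type $4^2$. For type $4^3$, which corresponds to $(1/64)$th-fractions, they obtained codes within two of the bound and left the exact value undetermined in general. Tang and Suprijanto (2022) classified the parameters of projective two-weight codes meeting the bound.

This paper addresses the optimization problem. Section 2 fixes notation. Section 3 treats all $(1/4)^p$th-fractions: it characterizes the sizes at which the Plotkin bound is attained and proves that the optimal designs are periodic. Section 4 gives the solution for $(1/64)$th-fractions, with no nondegeneracy condition and no restriction on the run size. Section 5 states what remains open. All proofs are in Section 6, and none relies on a computer search.

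\section{Definitions and notation}

Let $V$ be an $n\times p$ matrix over $Z_4$, with $n\ge1$, and put $m=n+p$. Apply the Gray map
\[
0\to(1,1),\quad 1\to(1,-1),\quad 2\to(-1,-1),\quad 3\to(-1,1)
\]
to the code generated by $(V,I_n)$. The result is a $(1/4)^p$th-fraction QC design $D$ with $4^n$ runs and $2m$ factors.

The \emph{aliasing index} of a nonempty set of columns is the absolute value of the mean of their product. The set is a \emph{word} if the index is positive, and a \emph{complete} word if the index is one. Let $r(D)$ be the length of a shortest word, and let $\rho(D)$ be the largest index of a shortest word. The generalized resolution is $R(D)=r(D)+1-\rho(D)$. The wordlength pattern consists of the sums $A_l(D)$ of the squared indexes of the words of length $l$. Write
\[
r_p(m)=\max_D r(D),\qquad R_p(m)=\max_D R(D)=r_p(m)+1-\rho_p(m).
\]

Let $X$ be the multiset of the $n$ rows of $V$ and the $p$ unit vectors of $Z_4^p$. The Lee weights $L_e$ of $0,1,2,3$ are $0,1,2,1$. For $w\in Z_4^p$ and $u\in F_2^p$ define
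\[
L(w)=\sum_{x\in X}L_e(w\cdot x),\qquad a(u)=\#\{x\in X: u\cdot x\text{ is odd}\}.
\]
The \emph{residue} of a vector is its reduction modulo 2. If $w$ has residue $u$, then
\begin{equation}\label{eq:par}
L(2w)=2a(u),\qquad L(w)\equiv a(u)\pmod 2 .
\end{equation}
Any multiset with $L(w)>0$ for all $w\ne0$ contains a basis, so it comes from a design after a change of basis. Replacing a member by its negative only interchanges two factors. We therefore work with multisets up to signs. Let $E$ consist of all $4^p-1$ nonzero vectors. Adding $E$ increases $L(w)$ by $4^p$ and $a(u)$ by $4^p/2$, for all nonzero $w$ and $u$.

Throughout, we write
\[
m=(4^p-1)t-j,\qquad 0\le j\le 4^p-2 .
\]
The indicator of a set $H$ is $\one_H$. Fourier transforms on $Z_4^p$ and $F_2^l$ are $\hat g(w)=\sum_x g(x)i^{w\cdot x}$ and $\hat\gamma(u)=\sum_c\gamma(c)(-1)^{u\cdot c}$.

\begin{example}\label{ex:hepta}
Let $V$ have rows $112,121,133,213$, as in Example 4 of Phoa (2012). Then $m=7$, $t=1$ and $j=56$. The multiset $X$ has one member of each nonzero residue, and the least value of $L(w)$ for $w\ne0$ is 6.
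\end{example}

\section{Some rules and theorems on optimal quaternary code designs}

The first rule collects the facts about words that we need. Part (a) is well known [Hammons et al.\ (1994), Xu and Wong (2007)]. The formula in (c) is the generic case of those in Phoa and Xu (2009), Zhang et al.\ (2011) and Phoa (2012).

\begin{lemma}\label{ru:words}
Every nonzero $w$ gives words of length $L(w)$, and all words arise in this way.
\begin{enumerate}
\item[(a)] $A_l(D)=\#\{w\neq0:L(w)=l\}$. Hence $r(D)=\min_{w\ne0}L(w)$.
\item[(b)] If $w$ has order 2, it gives a complete word.
\item[(c)] If $w$ has residue $u\ne0$, the largest index of its words is at least $2^{-(a(u)-1)/2}$. It equals $2^{-\lfloor(a(u)-1)/2\rfloor}$ if the residues of $X$ lying in $u^\perp$ span $u^\perp$.
\end{enumerate}
\end{lemma}

Call $X$ \emph{good} if no $w$ of order 2 has $L(w)=r(D)$, and the spanning condition in (c) holds whenever $L(w)=r(D)$. For such $w$, (\ref{eq:par}) gives $a(u)>r(D)/2$ and $a(u)\equiv r(D)\pmod2$. Therefore
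\begin{equation}\label{eq:good}
\rho(D)\le 2^{-\lfloor (r(D)+1)/4\rfloor}\qquad\text{if $X$ is good.}
\end{equation}

The next rule compares a design with $t$ copies of $E$. Call $g:Z_4^p\to Z$ \emph{admissible} if $g(-x)=g(x)$, if $g(x)$ is even whenever $2x=0$, and if $\hat g\ge0$. Sums of admissible functions are admissible, and Fourier inversion gives $|g(x)|\le g(0)$. Let $f(x)$ be the multiplicity of $x$ in $X$ plus the multiplicity of $-x$.

\begin{lemma}\label{ru:dict}
Let $1\le d\le4^pt$, and put $k=m+t-d$ and $\delta=4^pt-d=j+k$. The formulas
\[
g(0)=2k-f(0),\qquad g(x)=2t-f(x)\quad(x\ne0)
\]
match the multisets of size $m$ with $\min_{w\ne0}L(w)\ge d$ with the admissible functions satisfying
\[
\hat g(0)=2\delta,\qquad g(0)\le2k,\qquad g(x)\le 2t\quad(x\ne0).
\]
Moreover, $\hat g(w)=2(L(w)-d)$ for $w\ne0$. If $k\le t$, the condition $g(x)\le2t$ is automatic. If in addition $\hat g(w)>0$ for all $w$ of order 2, then every nonzero residue occurs in $X$.
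\end{lemma}

The third rule is the bound of Griesmer (1960) in Fourier form. Put $\Gamma_l(S)=S-\sum_{h=1}^l\lfloor S/2^h\rfloor$. For $S\ge0$, this is the least number of powers of 2, each at most $2^l$, with sum $S$.

\begin{lemma}\label{ru:gr}
If $\gamma:F_2^l\to Z$ has $\hat\gamma(u)\ge0$ for all $u\ne0$, then $\gamma(0)\ge\Gamma_l(\hat\gamma(0))$.
\end{lemma}

Define
\[
\Delta_p=\{1\}\cup\{2^\mu+2^\lambda:0\le\mu\le\lambda\le\min(2\mu+1,\,2p-1)\}.
\]
Let $\Delta_p^+$ consist of the sums in which $\mu\le p-1$. The construction in the next rule adapts that of Solomon and Stiffler (1965). The converse is the main point.

\begin{lemma}\label{ru:block}
For each $\delta\in\Delta_p$ there is an admissible $g$ with $g(0)=2$ and $\hat g(0)=2\delta$. If $\delta\in\Delta_p^+$, it can be chosen with $\hat g(w)>0$ for all $w$ of order 2. Conversely, if $g$ is admissible, $g(0)=2$ and $0<\hat g(0)<2\cdot4^p$, then $\hat g(0)/2\in\Delta_p$.
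\end{lemma}

An orthogonal array with $N$ runs, $2m$ two-level factors and strength $r-1$ satisfies $N\ge4^m(1-m/r)$ [Friedman (1992), Bierbrauer (1995)]. Hence every two-level design with $4^n$ runs and $2m$ factors, QC or not, has shortest wordlength at most
\[
B(m)=\Bigl\lfloor\frac{4^pm}{4^p-1}\Bigr\rfloor=
\begin{cases}m+t,&j=0,\\ m+t-1,&j>0.\end{cases}
\]
For QC designs this is the Plotkin bound.

\begin{theorem}\label{th:plotkin}
Let $p\ge1$ and $m>p$.
\begin{enumerate}
\item[(a)] $r_p(m)=B(m)$ if and only if $j=0$ or $j+1\in\Delta_p$.
\item[(b)] If $j+1\in\Delta_p^+$, a good multiset attains $B(m)$. When $B(m)\ge3$, its design has higher resolution than every regular design of the same size.
\item[(c)] If $t\ge p$, then $r_p(m)\ge B(m)-p+1$.
\end{enumerate}
\end{theorem}

\begin{example}
Since $\Delta_2=\{1,2,3,4,6,8,10,12,16\}$, a $(1/16)$th-fraction attains the bound exactly when $m\equiv0,4,6,8,10,12,13,14\pmod{15}$. This agrees with the table of Tang and Suprijanto (2023), who omit the nonexistence proofs for four of the other classes.
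\end{example}

The next theorem extends the periodicity of Phoa (2012) to every $p$ and shows that it governs the optimal designs. Chen and Wu (1991) proved an analogous result for regular designs.

\begin{theorem}\label{th:period}
Let $m>p(4^p-1)$ and $m'=m+4^p-1$. Adding $E$ is a bijection from the multisets attaining $r_p(m)$ onto those attaining $r_p(m')$. It preserves their order under both resolution and aberration. In particular,
\[
r_p(m')=r_p(m)+4^p,\qquad
\rho_p(m')=\begin{cases}2^{-4^{p-1}}\rho_p(m),&\rho_p(m)<1,\\ 1,&\rho_p(m)=1.\end{cases}
\]
\end{theorem}

\section{Maximum resolution of $(1/64)$th-fraction QC designs}

Now let $p=3$, so that $m=63t-j\ge4$ and the design is a $2^{2m-6}$ fraction. Put
\begin{align*}
J_1&=\{1,2,3,5,7,9,11,15,19,23,31,35,39,47\},\\
J_3&=\{27,29,43,45,51,53,55,57,59,60,61\}.
\end{align*}

\begin{theorem}\label{th:r}
For every $m\ge4$ we have $r_3(m)=m+t-k$, where
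\[
k=\begin{cases}
0,&j=0,\\
1,&j\in J_1,\\
3,&j\in J_3\text{ or }m\in\{5,11,14,22,26,38,42\},\\
2,&\text{otherwise.}
\end{cases}
\]
\end{theorem}

By Rule \ref{ru:words}(a), this is also the largest minimum Lee distance of a $Z_4$-linear code of length $m$ and type $4^3$. The next theorem decides whether the fractional part of the maximum resolution vanishes.

\begin{theorem}\label{th:R}
Let $m\ge4$ and $r=r_3(m)$. If
\[
j\in\{0,15,23,31,39,47,62\}\quad\text{or}\quad m\in\{4,9,13,17,21,33\},
\]
then $R_3(m)=r$. In all other cases $R_3(m)=r+1-\rho$, where
\[
2^{-r/4-48}\le\rho\le2^{-\lfloor(r+1)/4\rfloor}\le 1/2 .
\]
\end{theorem}

The proofs construct designs attaining these values of $r$ and the upper bound on $\rho$.

\begin{example}\label{ex:13}
For $m=13$, let $V$ have rows
\[
120,\ 012,\ 201,\ 110,\ 132,\ 101,\ 123,\ 011,\ 213,\ 222 .
\]
This $2^{26-6}$ design has resolution 12, which is the maximum for QC designs. At $m=9,13,30,46$, Theorem \ref{th:r} exceeds the entry in the table of Tang and Suprijanto (2023) by one. We make no claim that these four short codes are absent from other computer-generated tables.
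\end{example}

\begin{example}
The $2^{140-6}$ design in Example 5 of Phoa (2012) has shortest wordlength 70, and Theorem \ref{th:r} shows that this is optimal. However, adding $E$ to a small optimal design can fail to give an optimal design. For instance, $r_3(11)+64=73$, whereas $r_3(74)=74$.
\end{example}

\begin{corollary}\label{co:reg}
Let $m\ge64$. In 46 of the 63 classes $j$, $R_3(m)$ exceeds the resolution of every regular $2^{2m-6}$ design. In the seven classes listed in Theorem \ref{th:R}, it is at least as large. In the remaining classes, $j\in\{4,8,16,17,27,32,33,43,51,55\}$, no regular design exceeds it by more than $2^{-\lfloor(r_3(m)+1)/4\rfloor}$.
\end{corollary}

\section{Summary}

For every $p$, Theorem \ref{th:plotkin} identifies the sizes at which a QC design meets the universal bound on the shortest wordlength. Theorem \ref{th:period} reduces maximum resolution and minimum aberration to $m\le(p+1)(4^p-1)$. For $(1/64)$th-fractions, Theorems \ref{th:r} and \ref{th:R} cover every run size.

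Two questions are not settled here. First, when $\rho_3(m)<1$, Theorem \ref{th:R} determines its exponent only up to an additive constant. Second, for $p\ge4$ we have no exact formula for $r_p(m)$ covering all $j$. The obstacle is an analogue of Rule \ref{ru:gr} on $Z_4^p$, which we could neither prove nor disprove.

\section{Proofs}

\subsection{Proofs of Rules \ref{ru:words}--\ref{ru:block}}

\emph{Rule \ref{ru:words}.} The dual code consists of the vectors $y(w)=(w,-Vw)$, and $y(w)$ has Lee weight $L(w)$. With $\zeta=e^{\pi i/4}$, the Gray coordinates of $z\in Z_4$ are
\[
2^{-1/2}(\zeta^{-1}i^z+\zeta i^{-z}),\qquad 2^{-1/2}(\zeta i^z+\zeta^{-1}i^{-z}),
\]
and their product is $i^{2z}$. Let $\tau\in\{0,1,2\}^m$ record how many columns a set takes from each Gray pair, and let $a$ be the number of ones in $\tau$. Let $Y_\tau$ be the set of dual vectors whose coordinates have Lee weights $\tau$. We say that $w$ gives the words of pattern $\tau$ if $y(w)\in Y_\tau$.

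Expand the product of the columns and average over the code. Only the terms indexed by $Y_\tau$ survive. So the $2^a$ means of pattern $\tau$ are the image of $\one_{Y_\tau}$ under the $a$th tensor power of a unitary $2\times2$ matrix. Their squares sum to $|Y_\tau|$. This proves (a) and (b). It also proves the inequality in (c), because $\pm y(w)\in Y_\tau$.

If $y(w')\in Y_\tau$, then $w'=w+2z$, where $z$ is orthogonal to all residues of $X$ in $u^\perp$. Under the spanning condition $z\in\{0,u\}$, so $Y_\tau=\{\pm y(w)\}$. The indexes are then $2^{1-a/2}|\cos(\pi h/4)|$ for $h=-a,-a+2,\dots,a$. Their maximum is as stated.

\medskip\noindent
\emph{Rule \ref{ru:dict}.} We have $\hat f(w)=2m-2L(w)$ and $g=2t-f+2(m-d)\one_{\{0\}}$. This gives the formulas for $\hat g$. Conversely, the conditions on $g$ make $f$ nonnegative, symmetric, even where $2x=0$, and of total $2m$.

For the last assertion, define
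\begin{equation}\label{eq:gamma}
\gamma(c)=\tfrac12\sum_{x\equiv c\ (\mathrm{mod}\,2)}g(x),\qquad c\in F_2^p .
\end{equation}
Then $\hat\gamma(u)=\hat g(2u)/2$, and $X$ has $2^pt-\gamma(c)$ members of residue $c\neq0$. If $\hat\gamma(u)>0$ for all $u\ne0$, inversion gives $\gamma(c)<\gamma(0)\le2^pk\le2^pt$.

\medskip\noindent
\emph{Rule \ref{ru:gr}.} Put $S=\hat\gamma(0)=\sum_c\gamma(c)$ and use induction on $l$. The case $l=0$ is trivial. Inversion gives $\gamma(0)\ge S/2^l$, so some $\sigma\ne0$ has $\gamma(\sigma)\le\lfloor S/2^l\rfloor$. Sum $\gamma$ over the cosets of $\{0,\sigma\}$. The transform of the resulting function is a restriction of $\hat\gamma$. Hence $\gamma(0)+\gamma(\sigma)\ge\Gamma_{l-1}(S)$, and the claim follows.

\medskip\noindent
\emph{Rule \ref{ru:block}.} For $\delta=1$ take $g=2\one_{\{0\}}$. For $\delta=2^\mu+2^\lambda$, choose a subgroup $T_0\subseteq 2Z_4^p$ of order $2^{\min(\mu+1,p)}$. There are subgroups $H$ and $H'$ of orders $2^{\mu+1}$ and $2^{\lambda+1}$ that both meet $2Z_4^p$ in $T_0$, since both orders lie between $|T_0|$ and $|T_0|^2$. Take $g=\one_H+\one_{H'}$. If $\mu\le p-1$, then $H=T_0$, and so $\hat g(w)\ge|H|$ for $w$ of order 2.

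For the converse, define admissibility in the same way on any finite abelian group $A$ with $4A=0$. Let $g$ be admissible with $g(0)=2$, and put $S=\sum_x g(x)$. We show by induction on $|A|$ that $S$ is a sum of at most two powers of 2, the larger being at most the square of the smaller. Let $T=\{x:2x=0\}$. On $T$, the values of $g$ are $0$ or $\pm2$.

Suppose $g(\sigma)\le0$ for some $\sigma\in T$. Put $g'(x)=g(x)+g(x+\sigma)$, a function on $A/\{0,\sigma\}$. It is symmetric, has a nonnegative transform and has sum $S$. If $2x=0$, both terms are even. If $2x=\sigma$, then $x+\sigma=-x$ and $g'(x)=2g(x)$. Thus $g'$ is admissible. Either $g'(0)=0$, and then $S=0$, or $g'(0)=2$ and induction applies.

Otherwise $g=g(0)$ on $T$. Then $\hat g$ is supported on the characters trivial on $T$, so $g$ is a function on $A/T$. This group is elementary abelian and has order at most $|T|$. By Rule \ref{ru:gr}, $S/|T|$ is a sum of at most two powers of 2, each at most $|T|$. This completes the induction.

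In the setting of the rule, $S$ is even and $0<S/2<4^p$. So $S/2$ is a power of 2, or $S/2=2^\mu+2^\lambda$ with $\lambda+1\le2(\mu+1)$ and $\mu<\lambda\le 2p-1$. In both cases $S/2\in\Delta_p$. \qed

\subsection{Proofs of Theorems \ref{th:plotkin} and \ref{th:period}}

If $j=0$, then $t$ copies of $E$ attain $B(m)$. If $j>0$, apply Rule \ref{ru:dict} with $d=B(m)$, so that $k=1$ and $\delta=j+1$. Since $\hat g(0)>0$, necessarily $g(0)=2$. Rules \ref{ru:dict} and \ref{ru:block}, together with (\ref{eq:good}), now give (a) and (b).

For (c), take $k=p$ and $\delta=j+p$. The set $\Delta_p$ contains $4^h$, $2\cdot4^h$ and $3\cdot4^h$ for $0\le h<p$, and it contains $4^p$. If $\delta\ge4^p$, then $\delta-4^p<4^{p-1}$. In every case, the base 4 expansion writes $\delta$ as a sum of at most $p$ members of $\Delta_p$. Add the corresponding functions from Rule \ref{ru:block}. Rule \ref{ru:dict} gives $r_p(m)\ge m+t-p$, which proves (c).

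Now let $t\ge p+1$. A multiset attaining $r_p(m)$ has $k\le p$, so $f(x)\ge2t-2p\ge2$ for all $x\ne0$. Thus it contains $E$, up to signs. The same holds at $m'$. Adding or removing $E$ shifts every $L(w)$, $w\neq 0$, by $4^p$. This proves the bijection, the formula for $r_p(m')$ and the assertion on aberration.

All residues occur in these multisets, so Rule \ref{ru:words} gives $\rho(D)$ exactly. If some $w$ of order 2 is shortest, then $\rho(D)=1$ before and after adding $E$. Otherwise every shortest $w$ has $a(u)>r(D)/2>2$. Then $\rho(D)<1$, and adding $E$ multiplies it by $2^{-4^{p-1}}$. \qed

\subsection{Reduction to the Fano plane}

Let $p=3$. Replacing a zero member of $X$ by a nonzero vector decreases no $L(w)$. So we may assume that $X$ has no zero member.

Regard the nonzero $c\in F_2^3$ as points and the nonzero $u$ as lines, with $c\in u$ when $u\cdot c=0$. Let $m_c$ count the members of residue $c$, and let $b_y$ count the members equal to $2y$. Put $n_1=\sum m_c$ and $n_2=\sum b_y$. Call $c$ \emph{odd} if $m_c$ is odd. The \emph{load} of $u$ is $\sum_{c\in u}m_c=n_1-a(u)$.

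Fix a lift $\tilde u\in Z_4^3$ of each line $u$. For $c\in u$, let $M(c,u)$ be the sum of $i^{\tilde u\cdot x}=\pm1$ over the members $x$ of residue $c$. Then
\[
L(\tilde u+2z)=\ell(u)-\sum_{c\in u}M(c,u)(-1)^{z\cdot c},\qquad \ell(u)=n_1+2\sum_{y\notin u}b_y .
\]
Write the minimum over $z$ as $\ell(u)-e(u)$. The three signs run through all triples with product $+1$. Hence
\[
e(u)=\sum_{c\in u}|M(c,u)|,
\]
except that $2\min_{c\in u}|M(c,u)|$ is subtracted when $\prod_{c\in u}M(c,u)<0$. In that case call $u$ \emph{negative}. In particular, $e(u)\ge|M(c,u)|$, and $e(u)$ has the parity of the load.

The vectors of residue $c$ form four pairs $\pm x$. Up to fixed signs, $m_c$ and the three numbers $M(c,u)$ are the Hadamard transform of the four multiplicities. This gives the following facts.
\begin{enumerate}
\item[(F1)] An odd point has $e\ge1$ on its three lines. A line with exactly two odd points has $e\ge2$. If $m_c$ is even and $e\le1$ on all lines through $c$, then $4\mid m_c$.
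\item[(F2)] Spread the $m_c$ members as evenly as possible over the four pairs. If $4\mid m_c$, all three $M(c,u)$ vanish. If $m_c\equiv2\pmod4$, we may \emph{assign} $c$ to any line $u\ni c$ and obtain $M(c,u)=\pm2$, with either sign, and zero on the other two lines. If $m_c$ is odd, then $|M(c,u)|=1$ on all three lines, and any two of the signs can be reversed.
\item[(F3)] In (F2) we can make every line with three nonzero $M$ negative, unless all points are odd and $n_1\equiv1\pmod4$. In that exceptional case, no multiset has $e\le1$ on all lines.
\end{enumerate}

To prove (F3), suppose first that some point $c_0$ is even. A line of odd points meets a line through $c_0$ in an odd point, where we may reverse the signs on these two lines. This makes all lines of odd points negative. The lines with an assigned point are then adjusted by the free signs.

Suppose next that all points are odd and all $|M(c,u)|=1$, as is necessary for $e\le1$. The product of the three signs at $c$ depends only on $m_c$ modulo 4, and it changes when $m_c$ changes by 2. So the parity of the number of negative lines depends only on $n_1$ modulo 4. In Example \ref{ex:hepta}, $n_1=7$ and all seven lines are negative. Since any two lines can be reversed together, (F3) follows.

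Now suppose that $L(w)\ge d$ for all $w\ne0$. Put
\[
q(u)=\ell(u)-d\ge e(u),\qquad \nu=\sum_uq(u).
\]
Summing $\ell$ over all lines, and over the four lines missing a point $y$, gives
\begin{equation}\label{eq:q}
n_2=7(d-m)+\nu,\qquad \sum_{u\not\ni y}q(u)=4(m-d+b_y).
\end{equation}
Also $n_1\equiv d+\nu\pmod2$. The function $\gamma$ in (\ref{eq:gamma}) satisfies
\begin{equation}\label{eq:g3}
\gamma(c)=8t-m_c,\quad \gamma(0)=8k-\nu,\quad \hat\gamma(0)=\delta,\quad \hat\gamma(u)=2a(u)-d\ge0 ,
\end{equation}
where $c$ and $u$ are nonzero.

Modulo 4, we have $q(u)\equiv n_1-d+2u\cdot\sum_y b_yy$. Thus $q$ is either constant modulo 4, or takes one value on the three lines through a point and the value differing by 2 on the other lines. If $\nu\le11$, this leaves four types.
\begin{enumerate}
\item[I.] $q$ is divisible by 4, and $\nu\in\{0,4,8\}$. By (F1), no point is odd.
\item[II.] $q=2$ on the lines through a point $c_0$ and $q=0$ elsewhere ($\nu=6$), or the same with 4 added on one line $u_0$ ($\nu=10$). Only $c_0$ can be odd.
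\item[III.] $q=1$ everywhere ($\nu=7$), or the same with 4 added on one line $u_0$ ($\nu=11$). If $\nu=7$, the odd points form the empty set, a point, a line or the plane, and all other $m_c$ are divisible by 4.
\item[IV.] $q=2$ on the four lines missing a point and $q=0$ elsewhere ($\nu=8$). No point is odd.
\end{enumerate}
If $d=m-1$, the second equation in (\ref{eq:q}) shows that $q$ is not supported on concurrent lines. Consequently,
\begin{equation}\label{eq:short}
d=m-1,\ \nu\le9\quad\Longrightarrow\quad\text{type III with $n_2=0$, or type IV with $n_2=1$.}
\end{equation}
In type IV, the numbers $m_c/2$ are the column multiplicities of a binary linear code of length $n_1/2$ and dimension 3, with weights $a(u)/2$.

Finally, if a function $\eta$ on $F_2^3$ has $\hat\eta\ge0$, inversion gives
\begin{equation}\label{eq:inv}
\hat\eta(0)/4-\eta(0)\le\eta(c)\le\eta(0).
\end{equation}

\subsection{Proof of the upper bounds in Theorem \ref{th:r}}

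We have
\[
\Delta_3=\{1,2,3,4,6,8,10,12,16,20,24,32,36,40,48,64\}.
\]
So Theorem \ref{th:plotkin}(a) settles $j\in\{0\}\cup J_1$ and gives $k\ge2$ for all other $j$. It remains to exclude $k=2$ for
\begin{align*}
\delta&=29,31,45,47,53,55,57,59,61,62,63&&\text{(any $t$)},\\
\delta&=23,27,39,43,51,54,60&&(t=1,\ d=m-1).
\end{align*}
Suppose that such a multiset exists. Since $k=1$ is impossible, $d$ is the exact minimum of $L$.

\medskip\noindent
\emph{Case 1: $\delta$ is odd.} Then $d$ is odd, so some $a(u)$ is odd by (\ref{eq:par}). Hence $c^*=\sum m_cc$ is a nonzero element of $F_2^3$, and $a(u)\equiv u\cdot c^*\pmod2$. Write $\delta=4h+2+\kappa$ with $\kappa=\pm1$. In our lists, $h\ge5$ and $h\ne8$. By (\ref{eq:g3}),
\[
\hat\gamma(u)\equiv2+\kappa(-1)^{u\cdot c^*}\pmod4,
\]
and the right side is 1 or 3. Therefore $\eta=\gamma-2\one_{\{0\}}-\kappa\one_{\{c^*\}}$ satisfies
\[
\hat\eta\ge0,\qquad \hat\eta(0)=4h,\qquad \eta(0)=14-\nu .
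\]
From $8\eta(0)\ge4h\ge20$ we get $\nu\le11$. As there is an odd point, the type is II or III.

If $\nu=7$, the number of odd points is both odd, by III, and even, since $n_1\equiv d+\nu$. This is impossible.

If $\nu=6$, then $t>1$ or $d\ne m-1$ by (\ref{eq:short}), so $\delta$ is in the first list. The only odd point is $c_0=c^*$. The lines through it have $e\le1$ by parity, so all other $m_c$ are divisible by 4. Since $\eta(0)=8$ and $\hat\eta(0)=4h$, the function $\eta/4$ is integer valued. Rule \ref{ru:gr} gives $\Gamma_3(h)\le2$. This is false for $h=7,11,13,14,15$.

If $\nu=10$, the same use of (F1) gives $4\mid m_c$ for all $c\notin u_0$ other than $c_0=c^*$. If $\nu=11$, the number of odd points is even and positive, and only $u_0$ can contain exactly two of them. Any set of four or six points meets at least three lines in exactly two points. So there are two odd points, and they and $c^*$ lie on $u_0$. Again $4\mid m_c$ for $c\notin u_0$.

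In both cases, three noncollinear points have $4\mid\eta(c)$. By (\ref{eq:inv}), $1\le\eta(c)\le\eta(0)\le4$. Hence $\eta(c)=\eta(0)=4$ at these three points, which forces $\hat\eta(u)=0$ for all $u\neq0$. Then $4h=32$, a contradiction.

\medskip\noindent
\emph{Case 2: $\delta=62$.} Here $d\equiv2\pmod 8$. Rule \ref{ru:gr} gives $16-\nu\ge\Gamma_3(62)=9$, so $\nu\le7$.

Let $\nu=7$. Then $n_1$ is odd and $\sum_{u\ne0}\hat\gamma(u)=10$. If the odd points form a line or the plane, every $a(u)$ is even, so $\hat\gamma(u)\ge2$ on all seven lines. If there is one odd point, then $\hat\gamma(u)\equiv6\pmod8$ on the three lines through it. Either way the sum exceeds 10.

Let $\nu\in\{0,4,6\}$. Then $n_1$ is even and at most one point is odd, so none is. The integer function $\eta=(\gamma-2\one_{\{0\}})/2$ has $\hat\eta\ge0$ and $\hat\eta(0)=30$. Rule \ref{ru:gr} gives $7-\nu/2\ge\Gamma_3(30)=5$, so $\nu\le4$. If $\nu=0$, then $\gamma$ is divisible by 4, contrary to $\delta=62$. If $\nu=4$, let $u_0$ be the line with $q=4$. For $c\notin u_0$, $\eta(c)$ is even, and $5/2\le\eta(c)\le5$ by (\ref{eq:inv}). So $\eta(c)=4$, and $\hat\eta(u_0)=30-32<0$, a contradiction.

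\medskip\noindent
\emph{Case 3: $m=5$ or $11$, with $\delta=60$ or $54$.} From $8\gamma(0)\ge\delta$ we get $\nu\le9$, so (\ref{eq:short}) applies. Type IV needs a binary $[2,3,1]$ or $[5,3,3]$ code, and neither exists. In type III, all loads are at most $(m+1)/2$.

For $m=5$, this bound makes every nonzero $m_c$ odd. Not all points are odd, so one line has load 5, which is too large.

For $m=11$, the loads are at most 6. If all points are odd, the $m_c$ are $(5,1,\dots,1)$ or $(3,3,1,\dots,1)$, and some load is 7. Otherwise the odd points lie on a line $u_0$, and the $m_c$ off $u_0$ are multiples of 4. They total at most 4, since any two points are collinear. Then $u_0$ has load at least 7. \qed

\subsection{Constructions for Theorems \ref{th:r} and \ref{th:R}}

We attain the value in Theorem \ref{th:r} for every $m$. Outside the cases listed in Theorem \ref{th:R}, the multiset will be good.

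\medskip\noindent
(i) Theorem \ref{th:plotkin} covers $j\in\{0\}\cup J_1$. Its part (b) gives good multisets for all $j\in J_1$ except $15,23,31,39,47$.

\medskip\noindent
(ii) Let $m\equiv3\pmod4$, $7\le m\le59$ and $m\ne11$. Write $m=7v+2h$ with $v$ odd and $0\le h\le6$. Put $m_c=v+2$ on $h$ points and $m_c=v$ on the others. When $h\le4$, choose the $h$ points with no three collinear. Take $n_2=0$. By (F3), we can arrange $e=1$ on all lines.

The largest load is $3v$, $3v+2$, $3v+4$ or $3v+6$ according as $h=0$, $h=1$, $2\le h\le4$ or $h\ge5$. For $v=1$ we have $h\in\{0,4,6\}$, and for $v=3$ we have $h\in\{1,3,5\}$. In these cases, and for all $v\ge5$, the largest load is at most $(m-1)/2$. So $X$ is good and $r=m-1$.

\medskip\noindent
(iii) Use Table \ref{tab} with $n_2=0$. For $m=10,11,18$, assign each point with $m_c=2$ to a line whose other two points are odd. In the other rows, assign the points with $m_c\equiv2\pmod4$ to distinct lines. This is possible because the incidence graph is regular and bipartite.

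By (F2) and (F3), $e\le2$ on all lines, and $e\le1$ for $m=21,25,41,49,65$. Thus $L(w)\ge r$ for $w$ of order 4. For $w$ of order 2, $L(w)\ge2(m-\text{largest load})$. This exceeds $r$ except at $m=21$, where it equals $r$.

For $m\ge6$, every line has two points with $m_c>0$. For $m=5$ one line does not, but it has $a(u)=4$ and so gives no word of length 3. Hence all rows except $m=4$ and $m=21$ are good.

\begin{table}[ht]
\centering
\caption{Multiplicities $m_c$ for $c=100,010,001;\ 110,101,011;\ 111$, with the largest load}\label{tab}
\medskip
\begin{tabular}{rlrr|rlrr}
\hline
$m$&$m_c$&load&$r$&$m$&$m_c$&load&$r$\\
\hline
4&1,1,1; 0,0,0; 1&2&2&21&4,4,4; 3,1,1; 4&11&20\\
5&1,1,1; 1,0,0; 1&3&3&22&4,4,4; 2,2,2; 4&10&20\\
6&1,1,1; 1,1,1; 0&3&4&25&4,4,4; 4,4,4; 1&12&24\\
10&2,2,2; 1,1,1; 1&5&8&34&6,6,6; 4,4,4; 4&16&32\\
11&2,2,3; 1,1,1; 1&6&9&41&8,8,8; 4,4,4; 5&20&40\\
12&2,2,2; 2,2,2; 0&6&10&49&8,8,8; 8,8,8; 1&24&48\\
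14&2,2,2; 2,2,2; 2&6&12&65&12,12,9; 8,8,8; 8&32&64\\
18&3,3,3; 2,2,2; 3&8&16&&&&\\
\hline
\end{tabular}
\end{table}

\medskip\noindent
(iv) For $m=9,13,37$, use a single member $2y$ of order 2. It suffices to have $e=0$ on the lines through $y$, $e\le2$ on the other four lines, and $2a(u)\ge m-1$.

For $m=9$, take $m_c=2$ on the four points off a line through $y$. These points and the four lines missing $y$ form a cycle, so the points can be assigned to distinct lines. Here $a(u)\ge4$. For $m=37$, increase every $m_c$ by 4. Then $a(u)\ge20$, and $X$ is good.

For $m=13$, take $m_c=2$ on the six points other than $y$. Choose one line missing $y$ and assign its three points to it. Assign the remaining three points cyclically to the other three lines missing $y$. Here $a(u)\ge6$. Example \ref{ex:13} is this construction.

\medskip\noindent
(v) For $m=30,46,50$, fix $x$ of order 4 and put $\sigma=2x$. Let $\psi$ be a character of $2Z_4^3$ with $\psi(\sigma)=-1$, extended by zero. For $m=30$ or $46$, let $g_0=\one_H+\psi$, where $H\supseteq2Z_4^3$ has order 64 or 32, respectively. For $m=50$, let $g_0=\one_H+\one_{H'}$, where $H$ and $H'$ have orders 8 and 16 and meet $2Z_4^3$ in the same subgroup of order 4, not containing $\sigma$.

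Then $g=g_0+\one_{\langle\sigma\rangle}+\one_{\langle x\rangle}$ is admissible, $g(0)=4$, and $g\le2$ elsewhere. It has $\delta=35,19,15$, respectively, so Rule \ref{ru:dict} gives $r=m-1$. This is odd, and $m_c=8-\gamma(c)\ge3$, so $X$ is good.

\medskip\noindent
(vi) For $m=8,17,20,26,29,33,36,38,42,45,53,57,64$, add any member to the multiset for $m-1$. The optimal value of $r$ is unchanged, and goodness is preserved. For $m=66$, add $E$ to the three unit vectors. For $m=67$, add $E$ to the multiset for $m=4$. Both are good.

\medskip\noindent
(vii) Let $m-63\in\{5,11,14,22,26,38,42\}$ or $m-63\in\{9,13,17,21,33\}$. Then $t=k=2$, and $\delta$ is, respectively,
\begin{gather*}
12+48,\ \ 6+48,\ \ 3+48,\ \ 3+40,\ \ 3+36,\ \ 3+24,\ \ 3+20,\\
8+48,\ \ 4+48,\ \ 8+40,\ \ 4+40,\ \ 8+24 .
\end{gather*}
The first summand is in $\Delta_3^+$ and the second is in $\Delta_3$. Rules \ref{ru:dict} and \ref{ru:block} give good multisets.

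\medskip
Steps (i)--(vii) cover $4\le m\le67$ and every value at which the two theorems change from $m-63$ to $m$. All other $m$ are obtained by adding $E$, which preserves goodness. This completes the proof of Theorem \ref{th:r}. \qed

\subsection{Proof of Theorem \ref{th:R}}

Outside the listed cases, the constructions and (\ref{eq:good}) give the upper bound on $\rho$. For the lower bound, let $w$ be shortest in an optimal design, with residue $u\neq 0$. By (\ref{eq:g3}), $2a(u)-r\le8\gamma(0)\le192$. Rule \ref{ru:words}(c) then gives $\rho\ge2^{-r/4-48}$.

If $m=4$, the design has eight balanced columns in four runs, so two of them are completely aliased. If $j=0$, then $k=0$ and $g=0$, so the vectors of order 2 are shortest. In the other listed cases, $d=r$ is divisible by 4. Suppose that no vector of order 2 is shortest. Then $\hat\gamma(u)\ge2$ for all $u\ne0$. Rule \ref{ru:gr}, applied to $\gamma-2\one_{\{0\}}$, gives
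\begin{equation}\label{eq:strict}
8k-\nu-2\ge\Gamma_3(\delta-2).
\end{equation}

Let $j\in\{15,23,31,39,47\}$, so that $k=1$, $8\mid\delta$ and $\delta\ge16$. Then $\Gamma_3(\delta-2)\ge3$, and (\ref{eq:strict}) forces $\nu=0$. All $m_c$ are divisible by 4, so $\hat\gamma(u)\ge8$. Hence $64=8\gamma(0)\ge\delta+56$, which is false.

Let $j=62$, so that $k=2$ and $\delta=64$. Then (\ref{eq:strict}) gives $\nu\in\{0,4\}$. Put $\eta=\gamma/4$ if $\nu=0$, and $\eta=\gamma/2$ if $\nu=4$. In both cases $\eta$ is integer valued, and $\hat\eta(u)$ is positive and even. Rule \ref{ru:gr}, applied to $\eta-2\one_{\{0\}}$, gives $2\ge\Gamma_3(14)=3$ or $4\ge\Gamma_3(30)=5$. Both are false.

Finally, let $m\in\{9,13,17,21,33\}$. Here $\Gamma_3(\delta-2)\ge5$, so $\nu\le9$ and (\ref{eq:short}) applies. Type IV needs a binary linear code with parameters
\[
[4,3,3],\quad[6,3,4],\quad[8,3,5],\quad[10,3,6]\quad\text{or}\quad[16,3,9].
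\]
Each violates the Griesmer bound, which requires an $[N,K,d]$ code to have $N\ge\sum_{h=0}^{K-1}\lceil d/2^h\rceil$.

In type III, all loads are at most $(m-1)/2$. Summing over the three lines through $c$ gives $m_c\le(m-3)/4$. By (F3), the odd points lie on a line $u_0$. The four $m_c$ off $u_0$ are multiples of 4, and their sum is at least $(m+1)/2$. For $m\le17$ they all vanish, and for $m=33$ their sum is at most 16. Both are impossible.

For $m=21$, at least three of them equal 4. Each point of $u_0$ is collinear with two of these three, so it has $m_c\le2$. As $m_c\not\equiv2\pmod4$, it has $m_c\le1$. Then $m\le19$, a contradiction.

Thus in every listed case some shortest word is complete. \qed

\subsection{Proof of Corollary \ref{co:reg}}

For $j=0$, use the bound $B(m)$. Let $j>0$, and let $\mathrm{wt}$ denote the binary digit sum. Suppose that a regular design has resolution at least $m+t-k'$, where $0\le j+k'<64$. Its defining relation is a binary code of length $2m$ and dimension 6. The Griesmer bound for this code reads
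\[
2k'\ge\mathrm{wt}(j+k').
\]
Let $k$ be as in Theorem \ref{th:r}. For $k'=k-1$, the inequality holds only for the ten listed classes. For those classes it fails at $k'=k-2$. So regular designs have resolution at most $r_3(m)+1$ in these ten classes, and at most $r_3(m)$ in all others. Theorem \ref{th:R} completes the proof. \qed

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bierbrauer, J. (1995). Bounds on orthogonal arrays and resilient functions. \emph{J. Combin. Des.} \textbf{3} 179--183.
\item Chen, J. and Wu, C. F. J. (1991). Some results on $s^{n-k}$ fractional factorial designs with minimum aberration or optimal moments. \emph{Ann. Statist.} \textbf{19} 1028--1041.
\item Deng, L.-Y. and Tang, B. (1999). Generalized resolution and minimum aberration criteria for Plackett--Burman and other nonregular factorial designs. \emph{Statist. Sinica} \textbf{9} 1071--1082.
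\item Friedman, J. (1992). On the bit extraction problem. In \emph{Proc. 33rd IEEE Symposium on Foundations of Computer Science} 314--319.
\item Griesmer, J. H. (1960). A bound for error-correcting codes. \emph{IBM J. Res. Develop.} \textbf{4} 532--542.
\item Hammons, A. R., Kumar, P. V., Calderbank, A. R., Sloane, N. J. A. and Sol\'e, P. (1994). The $Z_4$-linearity of Kerdock, Preparata, Goethals, and related codes. \emph{IEEE Trans. Inform. Theory} \textbf{40} 301--319.
\item Mukerjee, R. and Tang, B. (2013). A complementary set theory for quaternary code designs. \emph{Ann. Statist.} \textbf{41} 2768--2785.
\item Phoa, F. K. H. (2012). A code arithmetic approach for quaternary code designs and its application to $(1/64)$th-fractions. \emph{Ann. Statist.} \textbf{40} 3161--3175.
\item Phoa, F. K. H., Mukerjee, R. and Xu, H. (2012). One-eighth- and one-sixteenth-fraction quaternary code designs with high resolution. \emph{J. Statist. Plann. Inference} \textbf{142} 1073--1080.
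\item Phoa, F. K. H. and Xu, H. (2009). Quarter-fraction factorial designs constructed via quaternary codes. \emph{Ann. Statist.} \textbf{37} 2561--2581.
\item Solomon, G. and Stiffler, J. J. (1965). Algebraically punctured cyclic codes. \emph{Inform. Control} \textbf{8} 170--179.
\item Tang, H. C. and Suprijanto, D. (2022). A general family of Plotkin-optimal two-weight codes over $Z_4$. arXiv:2208.00324.
\item Tang, H. C. and Suprijanto, D. (2023). New optimal linear codes over $Z_4$. \emph{Bull. Aust. Math. Soc.} \textbf{107}. Also arXiv:2608.12414.
\item Wyner, A. D. and Graham, R. L. (1968). An upper bound on minimum distance for a $k$-ary code. \emph{Inform. Control} \textbf{13} 46--52.
\item Xu, H. and Wong, A. (2007). Two-level nonregular designs from quaternary linear codes. \emph{Statist. Sinica} \textbf{17} 1191--1213.
\item Zhang, R., Phoa, F. K. H., Mukerjee, R. and Xu, H. (2011). A trigonometric approach to quaternary code designs with application to one-eighth and one-sixteenth fractions. \emph{Ann. Statist.} \textbf{39} 931--955.
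\end{list}

\end{document}
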